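\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of Bjerkl\"ov's theorem]
{A short proof of Bjerkl\"ov's theorem on generalized skew-shifts on $\mathbb{T}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bjerkl\"ov proved that the map $T(x,y)=(x+\omega,g(x)+f(y))$ of the two-torus is minimal and has exactly two ergodic
measures, carried by an attracting and a repelling graph, when $\omega$ is Diophantine, $g$ is increasing of degree 2,
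and the circle homeomorphism $f$ is strongly contracting off a short interval (both with bi-Lipschitz lifts).
We give a short, self-contained proof of the full theorem. It rests on one observation: an orbit can pass from
contraction to expansion only if its base point is exponentially close to a finite set, and the degree of $g$ bounds
the cardinality of this set polynomially. Resonances can therefore be counted, and their geometry never has to be described.

\bigskip
MSC2020: 37C40, 37C70, 37E30
\end{abstract}
\maketitle

\section{Introduction}

For irrational $\omega$, the skew-shift
$$
T_0(x,y)=(x+\omega,2x+y)
$$
of $\T^2=\R^2/\Z^2$ acts isometrically on the fibers, all its orbits are dense, and Lebesgue measure is its only
invariant probability measure. Bjerkl\"ov \cite{B2} determined what happens when $y$ is replaced by $f(y)$, for a circle
homeomorphism $f$ which strongly contracts most of the circle. All orbits remain dense, but there are now exactly two
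ergodic measures, and one of them lives on a strange nonchaotic attractor. His theorem needs only Lipschitz regularity,
and no parameters are excluded. The purpose of this paper is to give a simpler proof of it.

\subsubsection{Forced circle maps}
Robust strange nonchaotic attractors in perturbed skew-shifts were studied by Kim, Kim, Hunt and Ott \cite{KKHO}, whose
rigorous results assume that the fibered Lyapunov exponent is negative. In low regularity, non-zero exponents are usually
obtained by constructing a nested sequence of critical sets. This method goes back to Benedicks and Carleson \cite{BC},
and was developed for quasi-periodic systems by Young \cite{Y}, Bjerkl\"ov \cite{B1} and J\"ager \cite{Ja}; see \cite{R}
for a recent application.

The proof in \cite{B2}, which is the only earlier proof of the theorem that we know of, is of this kind. At each scale
it shows that the critical set consists of exactly two intervals. This requires following the topology and the slopes of
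iterated curves, with separate constructions according to whether or not the two intervals are resonant. None of these
steps is needed below.

\subsubsection{Monotone cocycles and potentials}
Avila and Krikorian \cite{AK} made monotonicity in the base variable the basis of a theory of $SL(2,\R)$ cocycles. Among
other things they proved, by complexification, that the projective action of a monotonic cocycle of class $C^{1+\alpha}$
is minimal. Closer to our argument is the work of Jitomirskaya and Kachkovskiy \cite{JK} on Schr\"odinger operators with
monotone potentials. They cover the set of bad phases by a small number of exponentially short intervals, placed around
the zeros of a determinant, and then apply the Diophantine condition. Lemma \ref{ind}(2) below is a nonlinear counterpart
of that covering. The idea of closing a multi-scale induction by a sublinear bound on the number of bad blocks is also
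borrowed from localization theory; see \cite{Bo}.

\subsection{Main object}
We study the homeomorphism
\begin{equation}\label{MapT}
T(x,y)=(x+\omega,g(x)+f(y))
\end{equation}
of $\T^2$, and write $(x_j,y_j)=T^j(x,y)$ for $j\in\Z$. Whenever the derivatives exist, the fibered Lyapunov exponent is
$$
\lambda(x,y)=\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log f'(y_j).
$$
Distance and Lebesgue measure on $\T$ are denoted by $d$ and $|\cdot|$.

\subsection{Assumptions on $f$, $g$ and $\omega$}
The hypotheses in \cite{B2} are phrased in terms of Lipschitz constants. They imply the following ones, which are all
that we use.

\smallskip
\noindent$(A1)(\kappa)$ \emph{The map $g:\T\to\T$ has a lift $G$ such that $G(x+1)=G(x)+2$ and
$$
t/\kappa\le G(x+t)-G(x)\le\kappa t\quad\text{for all }x\in\R,\ t\ge0.
$$}

\noindent$(A2)(\ve,\rho)$ \emph{The map $f$ is a bi-Lipschitz homeomorphism of $\T$ with $\ve^\rho\le f'\le\ve^{-\rho}$
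a.e., and there are disjoint open intervals $A,B\subset\T$ with
$$
|\T\setminus B|<\ve,\qquad |f(\T\setminus A)|<\ve,\qquad f'\le\ve\text{ a.e.\ on }B,\qquad f'\ge\ve^{-1}\text{ a.e.\ on }A.
$$}

The frequency is required to satisfy, for some $\gamma>0$,
\begin{equation}\label{DC}
d(q\omega,0)>\gamma/q^2\quad\text{for all }q\in\Z\setminus\{0\}.
\end{equation}

\subsection{Statement of results}

\begin{thm}[Bjerkl\"ov \cite{B2}]\label{main}
For all $\gamma>0$ and $\kappa,\rho>1$ there is $\ve_0=\ve_0(\gamma,\kappa,\rho)>0$ with the following property. If
$0<\ve\le\ve_0$, and if \eqref{DC}, $(A1)(\kappa)$ and $(A2)(\ve,\rho)$ hold, then the map \eqref{MapT} satisfies:
\begin{enumerate}
\item $T$ is minimal.
\item $\lambda(x,y)<(\log\ve)/2$ for a.e.\ $(x,y)\in\T^2$.
\item There are measurable functions $u,s:\T\to\T$, with $u\ne s$ a.e., whose graphs are a.e.\ invariant. The images
$\mu^u$ and $\mu^s$ of Lebesgue measure under $x\mapsto(x,u(x))$ and $x\mapsto(x,s(x))$ are ergodic, and $T$ has no other
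ergodic invariant Borel probability measure.
\item For a.e.\ $x$ and every $y\ne s(x)$ there is a constant $C(x,y)$ such that $d(y_n,u(x_n))<C(x,y)\ve^{n/2}$ for all $n\ge0$.
\end{enumerate}
\end{thm}

\begin{rem}
It is pointed out in \cite{B2} that the degree $2$ and the exponent $2$ in \eqref{DC} are not essential. In the proof
below, another positive degree or another exponent changes only the numerical constants.
\end{rem}

\subsection{Outline of the paper}
Section 2 contains the elementary properties of $T$ that we need. In Section 3 we state Proposition \ref{prop}, which says
how often orbits visit $A$ and $B$, and deduce Theorem \ref{main} from it. The proposition is proved in Section 4.

The mechanism is the following. Suppose that, within a time window of length $L$, an orbit spends $n$ steps mostly in $B$
and later $n$ steps mostly in $A$. Whatever it does in between, an increase of $x$ which is exponentially small in $n$
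produces an orbit that hits first $\partial B$ and then $\partial A$. Counting degrees shows that only $O(L^3)$ base points
carry such an orbit. By \eqref{DC}, every orbit therefore switches from contraction to expansion very rarely. Switches in
the two directions alternate, so all switches are rare. Hence nearly all blocks of the next scale are again spent mostly
in $B$ or mostly in $A$, and the argument can be repeated.

For minimality we follow the attracting graph over two nearby base points until one orbit overtakes the other by a full
turn. At that moment the graph between them is almost dense in a vertical circle.

\section{Preliminaries}

\subsection{Some notations}
From now on $\gamma,\kappa,\rho$ are fixed. We put
$$
\eta=\frac1{40\rho},\qquad N=\lceil 34/\eta\rceil,\qquad \sigma=\ve^{1/4},
$$
and use the time scales
$$
n_{-1}=n_0=1,\qquad n_{k+1}=Nn_k^5\quad(k\ge0).
$$
Since $n_{k+1}\le N^6n_{k-1}^{25}$, we can choose $\ve_0(\gamma,\kappa,\rho)$ so that for $\ve\le\ve_0$
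\begin{equation}\label{small}
\sigma\le1/4\qquad\text{and}\qquad 2\kappa\sigma^{n_{k-1}}\le\gamma/n_{k+1}^2\quad\text{for all }k\ge0.
\end{equation}
This is the only smallness condition on $\ve$, and we assume it throughout.

Time intervals such as $[0,n)$ are sets of integers. A \emph{$k$-block} is a time interval $[in_k,(i+1)n_k)$ with
$i\in\Z$. Each $(k+1)$-block is a union of $k$-blocks.

We call $(y_j)_{j\in\Z}$ an \emph{orbit over $x$}. We regard $\omega$ as a real number and fix a lift $F$ of $f$. A
\emph{lifted orbit over $x\in\R$} is a real sequence with
$$
y_{j+1}=G(x+j\omega)+F(y_j).
$$
The lifted orbits over a given $x$ are totally ordered, and adding an integer to one of them gives another. A real number
is said to lie in a subset of $\T$ if its class mod $1$ does.

\subsection{The intervals $A$ and $B$}
We shrink the open intervals $A$ and $B$, keeping their names, so that
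\begin{equation}\label{AB}
|\T\setminus B|=|f(\T\setminus A)|=\sigma.
\end{equation}
If $y,y'\in B$ are joined inside $B$ by an arc of length $\ell$, then $d(y,y')\ge\min(\ell,\sigma)\ge\sigma\ell$, while
$d(f(y),f(y'))\le\ve\ell$. The same reasoning applies to $f^{-1}$ on $f(A)$. Thus
\begin{equation}\label{metric}
\begin{aligned}
d(f(y),f(y'))&\le\ve^{3/4}d(y,y')&&\text{for }y,y'\in B,\\
d(y,y')&\le\ve^{3/4}d(f(y),f(y'))&&\text{for }y,y'\in A.
\end{aligned}
\end{equation}
Suppose that $L_1,\dots,L_n\in(0,\ve^{-\rho}]$, and that $L_j\le\ve^{3/4}$ with at most $5\eta n$ exceptions. Since
$\frac34-5\eta(\frac34+\rho)\ge\frac{17}{32}$, we then have
\begin{equation}\label{prod}
L_1\cdots L_n\le\ve^{17n/32}<\ve^{n/2}.
\end{equation}
Both $f$ and $f^{-1}$ are $\ve^{-\rho}$-Lipschitz, so \eqref{metric} and \eqref{prod} give:

\begin{lemma}\label{two}
Let $(y_j)$ and $(y'_j)$ be orbits over the same point. If both are in $B$ at all but at most $5\eta n$ times in
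$[p,p+n)$, then $d(y_{p+n},y'_{p+n})<\ve^{n/2}$. If the same holds with $A$ in place of $B$, then $d(y_p,y'_p)<\ve^{n/2}$.
\end{lemma}

\subsection{Basic properties of the map $T$}

\begin{lemma}\label{mono}
(1) Let $(y_j)$ and $(y'_j)$ be lifted orbits over $x$ and $x+t$, where $t\ge0$. If $y'_i\ge y_i$, then
$y'_j\ge y_j+t/\kappa$ for all $j>i$.

(2) Given $i<j$ and $v,v'\in\T$, there are exactly $2(j-i)$ points $x\in\T$ over which some orbit has $y_i=v$ and $y_j=v'$.
\end{lemma}

\begin{proof}
Part (1) follows by induction from $(A1)$, since $F$ is increasing. For (2), fix a lift of $y_i=v$. Then the lifted $y_j$
is a continuous, strictly increasing function of $x$, and it grows by $2(j-i)$ when $x$ grows by $1$.
\end{proof}

Finally, our assumptions are symmetric under time reversal. If $H(x,y)=(-x,f(y))$, then
\begin{equation}\label{rev}
\widetilde T(x,y):=H\circ T^{-1}\circ H^{-1}(x,y)=\bigl(x+\omega,\,-g(-x-\omega)+f^{-1}(y)\bigr).
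\end{equation}
This map satisfies the same assumptions as $T$, with $\widetilde A=f(B)$ and $\widetilde B=f(A)$, and the normalization
\eqref{AB} is preserved.

\section{Proof of Theorem \ref{main} (assuming control of the visits to $A$ and $B$)}

The following proposition is proved in Section 4.

\begin{prop}\label{prop}
There are a Borel set $X=X+\omega\subset\T$ of full measure, Borel sets $X_k\subset X$, and Borel functions $u,s:X\to\T$
such that the following hold.
\begin{enumerate}
\item For $x\in X$ we have $u(x)\ne s(x)$, and
\begin{align*}
y\ne s(x)&\iff\limsup_{n\to\infty}\tfrac1n\#\{j\in[0,n):y_j\notin B\}\le\eta,\\
y\ne u(x)&\iff\limsup_{n\to\infty}\tfrac1n\#\{j\in[-n,0):y_j\notin A\}\le\eta.
\end{align*}
\item Let $x\in X_k$. During $[0,n_k)$, the orbit of $(x,u(x))$ is outside $B$ at most $\eta n_k$ times, and the orbit of
$(x,s(x))$ is outside $A$ at most $\eta n_k$ times.
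\item $|\T\setminus X_k|\le2^{-n_{k-1}}$ for all large $k$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, statements (2)--(4)]
Put $u=s=0$ outside $X$. The two upper limits in Proposition \ref{prop}(1) are constant along orbits, so the graphs of $u$
and $s$ over $X$ are invariant.

Let $x\in X$ and $y\ne s(x)$. Since also $u(x)\ne s(x)$, for large $n$ the points $y_j$ and $u(x_j)$ are both in $B$ at all
but at most $3\eta n$ times in $[0,n)$. Lemma \ref{two} now gives (4). The map $T$ is bi-Lipschitz, so for a.e.\ $(x,y)$
all the derivatives $f'(y_j)$ exist and obey the bounds in $(A2)$. As the graph of $s$ is a null set, \eqref{prod} gives
$\lambda(x,y)\le\frac{17}{32}\log\ve$ a.e. This proves (2).

The deduction of (3) is standard; in \cite{B2} it is attributed to Herman and Johnson. The measures $\mu^u$ and $\mu^s$ are
distinct, and they are invariant and ergodic because Lebesgue measure is so for the rotation. Any ergodic measure $\mu$
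projects to Lebesgue measure. If the graph of $s$ has full $\mu$-measure, then $\mu=\mu^s$. Otherwise this graph is
$\mu$-null. Then (4) shows that the Birkhoff averages of each continuous $\varphi$ converge $\mu$-a.e.\ to
$\int\varphi\,d\mu^u$, and so $\mu=\mu^u$.
\end{proof}

As in \cite{B2}, minimality will come from a vertical limit of steep pieces of the attractor. We find these pieces by using
that orbits over nearby points wind around each other; compare the proofs of transitivity in \cite{KKHO,AK}.

\begin{proof}[Proof of Theorem \ref{main}, statement (1)]
A non-empty closed invariant set carries an ergodic measure, so it contains $\supp\mu^u$ or $\supp\mu^s$. We must show that
both supports equal $\T^2$. By Proposition \ref{prop}(1), the conjugacy $H$ in \eqref{rev} sends $\mu^s$ to the measure
$\mu^u$ of the map $\widetilde T$. It is therefore enough to treat $M=\supp\mu^u$.

By Dirichlet's theorem there are arbitrarily small $t>0$ such that $t\equiv q\omega$ mod $1$ for an integer $q$ with
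$|q|\le1/t$. We let $t\to0$ through such values, with $T$ fixed. Define $k$, $m$ and $\tau$ by
$$
n_{k+2}\le\frac1{3t}<n_{k+3},\qquad m=n_k,\qquad\tau=n_{k+2}.
$$
Then $k\to\infty$, and $1/t$ is bounded by a fixed polynomial in $n_{k-1}$. In particular
\begin{equation}\label{sizes}
2^{-n_{k-1}}=o(t^3)\qquad\text{and}\qquad\ve^{m/2}=o(t).
\end{equation}

\smallskip
\noindent\emph{Step 1} (An overtaking which follows a long wait).
Let $W=\lceil t^{-3}\rceil$. By \eqref{sizes} and Proposition \ref{prop}(3), there is $x$ such that $x+j\omega\in X_k$ for
all $|j|\le3W$. Let $(a_j)$ and $(c_j)$ be lifted orbits, over $x$ and $x+t$, of the points $P=(x,u(x))$ and
$T^qP=(x+t,u(x+t))$, chosen so that $0\le c_0-a_0<1$. By Lemma \ref{mono}(1), the integers $w_n=\lfloor c_n-a_n\rfloor$ are
non-decreasing.

The function $\psi(\xi,y)=G(\xi)-2\xi+F(y)-y$ is well defined and bounded on $\T^2$, and
$$
c_n-a_n=c_0-a_0+2nt+\sum_{j=0}^{n-1}\bigl(\psi(T^{j+q}P)-\psi(T^jP)\bigr).
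$$
The sum telescopes to at most $2|q|$ terms, so $w_n=2nt+O(1/t)$ uniformly in $n\ge0$. Hence, for small $t$, we have
$w_{2W}>w_W$, and $w_n$ takes at most $3tW$ values on $[0,W]$. One of these values is taken at least $1/(3t)\ge\tau$ times
in a row, and it has been exceeded by time $2W$. So there is $p\in[0,2W-\tau]$ with $w_p=\dots=w_{p+\tau-1}<w_{p+\tau}$.

We replace $x$, $a_j$, $c_j$ by $x+p\omega$, $a_{j+p}+w_p$, $c_{j+p}$. Then
\begin{equation}\label{overtake}
a_j\le c_j<a_j+1\quad\text{for }0\le j<\tau,\qquad\text{and}\qquad c_\tau\ge a_\tau+1.
\end{equation}
Moreover, $x+j\omega$ and $x+t+j\omega$ lie in $X_k$ for $0\le j\le\tau$.

\smallskip
\noindent\emph{Step 2} (During the wait, $[a_j,c_j]$ is mostly contained in $B$).
Let $(b_j)$ be the lifted orbit of $(x,s(x))$ with $a_j<b_j<a_j+1$. Call a time $j\in[0,\tau)$ \emph{good} if
$a_j,c_j\in B$ and $b_j\in A$. By Proposition \ref{prop}(2), each $k$-block in $[0,\tau)$ has at most $3\eta m$ times which
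are not good. At a good time, consecutive lifts of $B$ are separated by a point of $b_j+\Z$. So a real interval which has
its endpoints in $B$ and misses $b_j+\Z$ lies in $B$.

We claim that $c_j<b_j$ for $0\le j\le\tau-2m$. If not, Lemma \ref{mono}(1) and \eqref{overtake} give
$$
b_j\le c_j<a_j+1<b_j+1\quad\text{for }j\in[\tau-2m,\tau-m).
$$
Thus $[c_j,a_j+1]$ lies in $B$ at the good times of this block. Its length $\Delta_j\in(0,1]$ therefore satisfies
$\Delta_{j+1}\le\ve\Delta_j-t/\kappa$ at those times, and $\Delta_{j+1}\le\ve^{-\rho}\Delta_j-t/\kappa$ at the others. By
\eqref{prod} and \eqref{sizes} we get $\Delta_{\tau-m}\le\ve^{m/2}-t/\kappa<0$, which contradicts \eqref{overtake}.

Hence $b_j-1<a_j\le c_j<b_j$ for $0\le j\le\tau-2m$, and so
\begin{equation}\label{inB}
[a_j,c_j]\text{ lies in }B\text{ at every good time }j<\tau-2m.
\end{equation}

\smallskip
\noindent\emph{Step 3} ($M$ contains a vertical circle).
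For $r\in[0,t]$, let $(z_j(r))$ be the lifted orbit over $x+r$ with $z_0(r)=a_0+(c_0-a_0)r/t$. By Lemma \ref{mono}(1), the
continuous function $z_j$ maps $[0,t]$ onto $[a_j,c_j]$ for each $j\ge0$.

Put $L_j=\ve$ at the good times $j<\tau-2m$, and $L_j=\ve^{-\rho}$ at all other times. By \eqref{inB}, the Lipschitz
constants $\Lambda_j$ of the functions $z_j$ satisfy $\Lambda_0\le1/t$ and $\Lambda_{j+1}\le\kappa+L_j\Lambda_j$. By
\eqref{prod}, the product of the $L_j$ over a $k$-block in $[0,\tau-2m)$ is less than $1$. So
$L_i\cdots L_{\tau-1}\le\ve^{-3\rho m}$ for every $i\in[0,\tau)$, and
$$
\Lambda_\tau\le(1/t+\kappa\tau)\,\ve^{-3\rho m}.
$$
Let $h=2\cdot2^{-n_{k+1}}$. Since $n_{k+1}=Nm^5$, we have $h=o(t)$ and $h\Lambda_\tau\to0$.

Now take any $v\in\T$. By \eqref{overtake} there is $r\in[0,t]$ with $z_\tau(r)\equiv v$ mod $1$. We have
$(\xi,u(\xi))\in M$ for a.e.\ $\xi$, and $|\T\setminus X_{k+2}|\le h/2$. So there is $r'\in[0,t]$ with $|r-r'|\le h$ such
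that $x+r'\in X_{k+2}$ and $Q=(x+r',u(x+r'))\in M$. By Proposition \ref{prop}(2) and \eqref{inB}, the orbit of $Q$ and the
orbit $(z_j(r'))$ are both in $B$ at all but at most
$$
\eta\tau+3\eta\tau+2m\le5\eta\tau
$$
times in $[0,\tau)$. Lemma \ref{two} shows that the point $T^\tau Q\in M$ lies within distance
$t+h\Lambda_\tau+\ve^{\tau/2}$ of $(x+\tau\omega,v)$.

This bound does not depend on $v$, and it tends to $0$ with $t$. If $x^*$ is a limit point of the points $x+\tau\omega$, it
follows that $\{x^*\}\times\T\subset M$. The iterates of this circle are dense in $\T^2$, so $M=\T^2$.
\end{proof}

\section{The inductive construction}

\begin{defi}
Fix an orbit $(y_j)$. The $0$-block $\{j\}$ is \emph{contracting} if $y_j\in B$, and \emph{expanding} if $y_j\in A$. A
$(k+1)$-block is \emph{contracting} if it contains no expanding $k$-block, and \emph{expanding} if it contains no
contracting $k$-block. A block which is neither contracting nor expanding is \emph{mixed}.
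\end{defi}

Recall that $A$ and $B$ are open. By induction, the set of $(x,y)\in\T^2$ for which a given $k$-block is contracting is
open when $k$ is even and closed when $k$ is odd. The same holds for expanding blocks.

\begin{lemma}\label{ind}
For each $k\ge0$ there is a set $R_k\subset\T$, which is a union of at most $16n_k^3$ closed intervals of length at most
$2\kappa\sigma^{n_{k-1}}$, such that every orbit has the following properties.
\begin{enumerate}
\item[$(1)_k$] In a contracting $k$-block there are at most $\eta n_k$ times with $y_j\notin B$. In an expanding $k$-block
there are at most $\eta n_k$ times with $y_j\notin A$. In particular, no $k$-block is both contracting and expanding.
\item[$(2)_k$] If the $k$-block $[\nu-n_k,\nu)$ is not expanding and the $k$-block $[\nu,\nu+n_k)$ is not contracting, then
$x_\nu\in R_k$.
\item[$(3)_k$] Each $(k+1)$-block contains at most $17n_k^3$ mixed $k$-blocks.
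\end{enumerate}
\end{lemma}

We first derive Proposition \ref{prop} from the lemma. As in \cite{B2}, the points $s(x)$ and $u(x)$ are obtained as nested
intersections.

\begin{proof}[Proof of Proposition \ref{prop}]
Let $Y_k$ be the set of $x$ such that $x+j\omega\notin R_l$ for all $l\ge k$ and $|j|\le n_{l+2}$. These Borel sets increase
with $k$. Since $n_l$ and $n_{l+2}$ are bounded by a fixed polynomial in $n_{l-1}$, for large $k$ we have
$$
|\T\setminus Y_k|\le\sum_{l\ge k}3n_{l+2}\cdot16n_l^3\cdot2\kappa\,4^{-n_{l-1}}\le2^{-n_{k-1}}.
$$
Let $X$ be the set of points whose whole orbit under the rotation lies in $\bigcup_kY_k$, and put $X_k=X\cap Y_k$. Then $X$
is invariant and has full measure, $X=\bigcup_kX_k$, and (3) holds.

Fix $x\in X_k$ and let $l\ge k$. Repeated use of $(1)_l$ and $(2)_l$ gives, for every orbit over $x$:
\begin{itemize}
\item[$(*)$] Among the $l$-blocks in $[-n_{l+2},n_{l+2})$, all blocks after a non-expanding one are contracting, and all
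blocks before a non-contracting one are expanding.
\end{itemize}

Let $S_l$ be the set of $y$ for which the $l$-block $[0,n_l)$ is expanding. By $(1)_l$ and Lemma \ref{two}, its diameter is
at most $\ve^{n_l/2}$. By $(*)$,
\begin{equation}\label{after}
y\notin S_l\quad\Longrightarrow\quad\text{all $l$-blocks in }[n_l,n_{l+2})\text{ are contracting}.
\end{equation}
In that case $[0,n_{l+1})$ contains a contracting $l$-block, so $S_{l+1}\subset S_l$. Also $S_l\ne\emptyset$: otherwise
\eqref{after} and Lemma \ref{two} would show that $T^{2n_l}$ maps the whole fiber over $x$ into a set of diameter at most
$\ve^{n_l/2}<1/2$. Since $S_l$ is closed for odd $l$, the intersection $\bigcap_{l\ge k}S_l$ is a single point. We call it
$s(x)$; it does not depend on the choice of $k$.

For every $l\ge k$, the orbit of $(x,s(x))$ is in $A$ at least $(1-\eta)n_l$ times in $[0,n_l)$. This proves the part of (2)
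which concerns $s$, and shows that the first upper limit in (1) is at least $1-\eta>\eta$ when $y=s(x)$. If $y\ne s(x)$,
then \eqref{after} applies for all large $l$ and gives
$$
\#\{j\in[0,n):y_j\notin B\}\le\eta n+2n_l\quad\text{for }n_{l+1}\le n\le n_{l+2}.
$$
As $n_l/n_{l+1}\to0$, the first equivalence in (1) follows.

The same argument works in negative time. Let $U_l$ be the set of $y$ for which $[-n_l,0)$ is contracting. If
$y\notin U_l$, then by $(*)$ all $l$-blocks in $[-n_{l+2},-n_l)$ are expanding. As above, the sets $U_l$ decrease to a single
point $u(x)$, and the second equivalence in (1) holds. For the orbit of $(x,u(x))$ the block $[-n_k,0)$ is not expanding,
so $[0,n_k)$ is contracting by $(*)$. This completes (2), and it shows that $u(x)\ne s(x)$.

Finally, the graphs of $s$ and $u$ over $X_k$ are relatively closed in $X_k\times\T$, since they are defined by the closed
conditions with odd $l\ge k$. So $s$ and $u$ are continuous on each $X_k$, and hence Borel on $X$.
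\end{proof}

\begin{proof}[Proof of Lemma \ref{ind}]
Let $k\ge0$, and assume that the lemma holds for all smaller indices.

\smallskip
\noindent\emph{Step 1} (Verifying $(1)_k$).
A contracting $(l+1)$-block consists of contracting and mixed $l$-blocks. So if $j$ lies in a contracting $k$-block and
$y_j\notin B$, then $j$ lies in a mixed $l$-block for some $l<k$. By $(3)_l$, the proportion of such times in a $k$-block is
at most
$$
\sum_{0\le l<k}\frac{17n_l^3\cdot n_l}{n_{l+1}}=\frac{17}N\sum_{0\le l<k}\frac1{n_l}\le\frac{34}N\le\eta.
$$
Expanding blocks are treated in the same way. No block is of both types, since $A\cap B=\emptyset$ and $\eta<1/2$.

\smallskip
\noindent\emph{Step 2} (Construction of $R_k$; verifying $(2)_k$).
After shifting time we may assume that $\nu=0$.

If $k=0$, the hypothesis says that $y_{-1}\notin A$ and $y_0\notin B$. By \eqref{AB}, the point
$g(x-\omega)=y_0-f(y_{-1})$ then lies in a fixed closed interval of length $2\sigma$. By $(A1)$ this confines $x$ to two
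intervals of length at most $2\kappa\sigma$, and we let $R_0$ be their union. (Up to a translation, this is essentially the
first critical set of \cite{B2}.)

Let $k\ge1$, and write $n=n_{k-1}$ and $\delta=\sigma^n$. Let $Z\subset\T$ be the set of points over which some orbit lies
in $\partial B$ at a time $i\in[-n_k,0)$ and in $\partial A$ at a time $j\in[0,n_k)$. There are $4n_k^2$ choices of the two
times and the two endpoints. By Lemma \ref{mono}(2), each choice contributes fewer than $4n_k$ points. So $\#Z\le16n_k^3$,
and the set
$$
R_k=Z+[-2\kappa\delta,0]
$$
has the required form.

Let $(y_j)$ be a lifted orbit over $x$ which satisfies the hypothesis of $(2)_k$. By definition it has a contracting
$(k-1)$-block $[p-n,p)\subset[-n_k,0)$ and an expanding $(k-1)$-block $[p',p'+n)\subset[0,n_k)$. Among the lifted orbits
over $x$, let
\begin{itemize}
\item $y^-$ be the highest one with $y^-\le y$ which lies in $\partial B$ at some time $i\in[p-n,p)$;
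\item $y^+$ be the lowest one with $y^+\ge y$ which lies in $\partial A$ at some time $j\in[p',p'+n)$.
\end{itemize}
The lifted orbits which hit $\partial B$, or $\partial A$, at one of these times form a discrete set which is invariant
under integer translations. So $y^\pm$ exist, and they stay within distance $1$ of $y$ at all times.

For $l\in[p-n,p)$ the interval $(y^-_l,y_l)$ contains no point of $\partial B$, by the choice of $y^-$. Hence it lies in $B$
whenever $y_l\in B$, and $F$ then contracts it by a factor at most $\ve$. Likewise, for $l\in[p',p'+n)$ the interval
$(y_l,y^+_l)$ lies in $A$ whenever $y_l\in A$, and $F$ then expands it by a factor at least $\ve^{-1}$. From $(1)_{k-1}$ and
\eqref{prod} we obtain
\begin{equation}\label{pinned}
y_p-y^-_p\le\delta\qquad\text{and}\qquad y^+_{p'}-y_{p'}\le\delta.
\end{equation}

Now we move the base point. Let $z(t)$ be the lifted orbit over $x+t$ with $z_i(t)=y^-_i$, and note that $i<p\le p'\le j$.
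For $t=0$ we have $z_j(0)=y^-_j\le y^+_j$. For $t=2\kappa\delta$, Lemma \ref{mono}(1) and \eqref{pinned} give, one after the
other,
$$
z_p(t)\ge y^-_p+2\delta\ge y_p+\delta,\qquad z_{p'}(t)\ge y_{p'}+\delta\ge y^+_{p'},\qquad z_j(t)\ge y^+_j.
$$
By continuity, $z_j(t)=y^+_j$ for some $t\in[0,2\kappa\delta]$. This orbit lies in $\partial B$ at time $i$ and in
$\partial A$ at time $j$. Thus $x+t\in Z$, and $x\in R_k$.

\smallskip
\noindent\emph{Step 3} (Verifying $(3)_k$).
Consider two mixed $k$-blocks. Let $[\nu,\nu+n_k)$ be the first non-contracting $k$-block after the earlier one; it comes no
later than the second one. Its predecessor is mixed or contracting, and hence not expanding by $(1)_k$. So $x_\nu\in R_k$ by
$(2)_k$.

Consequently, a $(k+1)$-block with $r$ mixed $k$-blocks contains at least $r-1$ times $\nu$ with $x_\nu\in R_k$. By
\eqref{DC} and \eqref{small}, each of the intervals which make up $R_k$ is visited at most once in $n_{k+1}$ consecutive
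times. Hence $r\le16n_k^3+1\le17n_k^3$, and the induction is complete.
\end{proof}

\end{document}
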